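\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A faster quasi-dichotomy for list matrix partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a symmetric matrix over $\{0,1,*\}$. An $M$-partition of a graph distributes its vertices into parts, indexed by the rows of $M$, so that distinct vertices in parts $x$ and $y$ are adjacent if $M(x,y)=1$ and non-adjacent if $M(x,y)=0$. In the list $M$-partition problem, each vertex comes with a list of admissible parts. Feder and Hell proved in 2006 that each of these problems is $NP$-complete or solvable in time $n^{O(\log n)}$.

We prove that each of them is $NP$-complete or solvable in time $n^{O(\log n/\log\log n)}$. This bound is out of reach of algorithms that enumerate a clique--stable set separator. We do not settle whether the second alternative can be made polynomial.
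\end{abstract}

\section{Introduction} \label{sec:intro}

Feder, Hell, Klein and Motwani introduced in \cite{FHKM} a common framework for list colorings, list homomorphisms, split partitions, and the cutsets used in the study of perfect graphs. Let $M$ be a symmetric matrix over $\{0,1,*\}$, indexed by a set $D$ of $m$ {\em parts}. Let $G$ be a graph on $n$ vertices, each of which has a {\em list} $L(v)\subseteq D$. Parts $x$ and $y$ are {\em compatible} on distinct vertices $u$ and $v$ unless $M(x,y)=0$ and $uv$ is an edge, or $M(x,y)=1$ and $uv$ is not an edge. A {\em solution} of the instance $(G,L)$ selects a part from each list so that every two selected parts are compatible. The {\em list $M$-partition problem} asks whether a solution exists.

The central question in this area is whether each of these problems is polynomial time solvable or $NP$-complete; see the survey \cite{survey}. The dichotomy for constraint satisfaction problems does not answer it, because here every two vertices are subject to a constraint. The general result available is the {\em quasi-dichotomy} of Feder and Hell \cite{FH}: each list $M$-partition problem is $NP$-complete or solvable in time $n^{O(\log n)}$.

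Their algorithm covers the set of all solutions by $n^{O(\log n)}$ ordinary constraint satisfaction problems. For a three-part matrix with a clique, a stable set and an unrestricted part, such a cover yields a family of cuts separating every clique from every disjoint stable set; see also \cite{BLT}. G\"o\"os \cite{Goos} proved that these families may need superpolynomial size, and after \cite{BBGJK,Pab} the lower bound is $n^{\Omega(\log n)}$. Hence this method cannot be improved. Is $n^{\Theta(\log n)}$ the true complexity of some list partition problem that is not $NP$-complete? Our main result shows that it is not.

\begin{thm} \label{main}
For every symmetric matrix $M$ over $\{0,1,*\}$, the list $M$-partition problem is $NP$-complete or can be solved in deterministic time $n^{O(\log n/\log\log n)}$.
\end{thm}

Theorem \ref{main} falls short of the polynomial dichotomy. As far as we know, it is the first improvement on the bound of Feder and Hell that applies to all matrices.

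Better bounds were known in particular cases. Cameron, Eschen, Ho\`ang and Sritharan \cite{CEHS} classified the matrices with four parts, except for the so-called stubborn problem, which Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk \cite{CPPW} proved to be polynomial. The work closest to ours is that of Feder, Hell, Kr\'al' and Sgall \cite{FHKS}, who obtained the running time $n^{O(\log n/\log\log n)}$ for a class of problems with three colors. Full dichotomies are known for the counting version \cite{GGMRY} and the sandwich version \cite{BGP}.

The way we balance two kinds of branching comes from \cite{FHKS}, and a similar balance was used by Fredman and Khachiyan \cite{FK}. Our contribution is a structural result, Theorem \ref{structure}, which makes it available for every matrix: a locally consistent instance either has a solution, or has a bounded set of vertices on which it is profitable to branch. The proof uses absorption, as developed by Barto and Kozik \cite{BK1,BK2}, the strong components of semilattice edges studied by Bulatov \cite{Bul1,Bul2}, and Simon's factorization forests \cite{Simon}.

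We need some standard terminology. A {\em tree pattern} is a finite tree whose nodes are mapped to vertices of $G$, with adjacent nodes mapped to distinct vertices. Each node inherits the list of its image. A {\em labelling} selects a part from the list of each node, so that adjacent nodes receive compatible parts. A {\em pattern} is a tree pattern that is a path $(v_0,\dots,v_r)$ with $r\ge1$. Its nodes are its {\em positions}, and it is {\em closed} if $v_0=v_r$. A labelling $\varphi$ of a pattern goes {\em from $\varphi_0$ to $\varphi_r$}.

A system of nonempty lists is {\em arc consistent} if, for all distinct $u$ and $v$, each part in the list of $u$ is compatible with some part in the list of $v$. A system {\em survives} if it has an arc consistent system of sublists. This is tested in polynomial time by repeatedly deleting the offending parts, and it holds if and only if every tree pattern has a labelling. An arc consistent system is {\em cycle consistent} if every closed pattern has a labelling from $x$ to $x$, for every $x$ in the list of its first vertex.

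For an instance $I$ and $x\in L(v)$, we obtain $I[v=x]$ by giving $v$ the list $\{x\}$ and deleting from the other lists the parts that are not compatible with this choice. We call $I$ {\em singleton consistent} if its lists are nonempty and every $I[v=x]$ survives. Such an instance is cycle consistent.

The paper has the following plan. Section \ref{sec:alg} states the structural theorem and derives the algorithm from it. In Section \ref{sec:low} we select a well behaved sublist of each list, and in Section \ref{sec:long} we show that these sublists survive. In Section \ref{sec:main} we shrink them to a cycle consistent system and complete the proofs. Section \ref{sec:concl} contains some remarks and open problems.

\section{A branching algorithm} \label{sec:alg}

A set $S\subseteq D$ is {\em tame} if no row of $M$ has both a $0$ and a $1$ in the columns of $S$. An instance is tame if all its lists are. The following use of representatives is standard \cite{FHKM}.

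\begin{lem} \label{tame}
From any instance we can compute in polynomial time at most $(n+1)^m$ tame instances, for principal submatrices of $M$, so that the original instance has a solution if and only if one of them does.
\end{lem}

\begin{proof}
Try every choice of the set $D'$ of nonempty parts, and of distinct vertices $r_x$ with $x\in L(r_x)$, for $x\in D'$. Restrict the matrix and the lists to $D'$, and impose $r_x=x$ for every $x\in D'$. Each remaining vertex is adjacent or non-adjacent to $r_x$, so row $x$ has no $0$ or no $1$ on its list.
\end{proof}

A {\em pair} is a tame set of two parts. Two sets $S,T\subseteq D$, possibly equal, {\em clash} if the submatrix with rows $S$ and columns $T$ contains both a $0$ and a $1$. If $S$ and $T$ are tame, then these entries lie in different rows and in different columns. In particular, if two pairs clash, then each element of either pair has an entry other than $*$ with some element of the other.

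Let $I$ be a tame instance. For a pair $p$, let $n_p(I)$ be the number of vertices whose list contains $p$. We call $p$ {\em present} if $n_p(I)>0$. A part $z$ of a list $S$ is {\em neutral} in $S$ if no pair $\{z,y\}\subseteq S$ clashes with a present pair. Branching on a part that is not neutral is useful for the following reason.

\begin{lem} \label{split}
If $x\in L(v)$ is not neutral, then there are $y\in L(v)$ and a present pair $p$ such that $n_p(I[v=x])+n_p(I[v=y])\le n_p(I)$.
\end{lem}

\begin{proof}
Choose $y\in L(v)$ and a present pair $p=\{x',y'\}$ with $\{M(x,x'),M(y,y')\}=\{0,1\}$. Every $w\ne v$ with $p\subseteq L(w)$ loses $x'$ in $I[v=x]$ or loses $y'$ in $I[v=y]$, depending on whether $vw$ is an edge. The vertex $v$ is counted in neither instance.
\end{proof}

A set $X$ of vertices is an {\em obstruction} if the lists do not survive once every vertex of $X$ is restricted to its neutral parts. Every solution gives a non-neutral part to some vertex of an obstruction. We will prove the next theorem in Section \ref{sec:main}.

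\begin{thm} \label{structure}
Suppose that the list $M$-partition problem is not $NP$-complete. There is a positive integer $k$, depending only on $M$, such that every tame, singleton consistent instance has a solution or an obstruction with at most $k$ vertices.
\end{thm}

Assume that $n\ge16$, and let $\delta=1/\sqrt{\log_2 n}$. Our algorithm proceeds as follows on a tame instance $I$.

\begin{enumerate}
\item While some $I[v=x]$ does not survive, delete $x$ from $L(v)$. If a list is empty, answer no.

\item Look for a vertex $v$, a part $x\in L(v)$ and a present pair $p$ with $n_p(I[v=x])\le\delta\, n_p(I)$. If they exist, solve $I[v=x]$ recursively. Answer yes if it has a solution; otherwise, delete $x$ from $L(v)$ and return to step 1.

\item Look for an obstruction $X$ with $|X|\le k$. If there is none, answer yes.

\item Solve $I[v=x]$ recursively for every $v\in X$ and every non-neutral $x\in L(v)$. Answer yes if and only if one of these instances has a solution.
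\end{enumerate}

\begin{prop} \label{time}
If the conclusion of Theorem \ref{structure} holds for $M$, then the algorithm is correct and runs in time $n^{O(\log n/\log\log n)}$.
\end{prop}

\begin{proof}
Steps 1 and 2 only delete parts that occur in no solution. The instance that reaches step 3 is tame and singleton consistent, so that step is correct by hypothesis. Step 4 is correct by the definition of an obstruction.

Apart from recursion, a call takes polynomial time. It makes at most $mn$ calls in step 2, and at most $km$ calls in step 4. A call of the first kind multiplies some positive $n_p$ by at most $\delta$. When step 4 is reached, step 2 no longer applies. Hence, by Lemma \ref{split}, a call of the second kind multiplies some positive $n_p$ by at most $1-\delta$.

There are fewer than $m^2$ pairs, and each $n_p$ is an integer in $[0,n]$ that never increases. Thus, a chain of nested calls has at most $a$ calls of the first kind and $b$ of the second, where
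\[
a=m^2\Big(1+\frac{\log n}{\log(1/\delta)}\Big)=O\Big(\frac{\log n}{\log\log n}\Big),\qquad
b=m^2\Big(1+\frac{\ln n}{\delta}\Big)=O(\log^{3/2}n).
\]
The total number of calls is at most $2^{a+b+1}(mn)^a(km)^b$, which is $n^{O(\log n/\log\log n)}$.
\end{proof}

\section{Low parts and walls} \label{sec:low}

From now until the end of the proof of Theorem \ref{structure}, we assume that the list $M$-partition problem is not $NP$-complete, and we fix a tame, singleton consistent instance $(G,L)$. The letters $S$ and $T$ will denote lists of this instance.

A set $J$ of pairs is {\em pure} if no two of its members, equal or distinct, clash. A {\em $J$-clique} is a nonempty subset of $D$ all of whose two-element subsets belong to $J$. If $J$ is pure, then no two $J$-cliques clash. For $i\in\{0,1\}$, let $E_i=\{(x,y)\colon M(x,y)\ne i\}$. Let $\Gamma_J$ be the structure on $D$ with all unary relations and all relations $E_i\cap(C\times C')$, where $C$ and $C'$ are $J$-cliques.

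\begin{lem} \label{reduction}
If $J$ is pure, then the constraint satisfaction problem for $\Gamma_J$ reduces in polynomial time to the list $M$-partition problem.
\end{lem}

\begin{proof}
Regard a binary constraint with a repeated variable as a unary one, and deal separately with the variables that occur in no binary constraint. Give each remaining variable the intersection of the unary relations and cliques imposed on it. For distinct variables, one of $E_0$ and $E_1$ contains the whole product of their lists. If the other relation is imposed on them, choose their adjacency so as to enforce it. Otherwise, choose the adjacency that imposes nothing.
\end{proof}

A {\em polymorphism} is an operation on $D$ that preserves every relation when applied coordinatewise. A polymorphism of $\Gamma_J$ always returns one of its arguments. It can be applied to labellings, node by node, whenever their parts at each node form a $J$-clique, and the result is again a labelling. We use the following known facts.

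\begin{thm} \label{known}
Let $\Gamma$ be a finite structure that has all unary relations, and whose other relations are binary. Suppose that its constraint satisfaction problem is not $NP$-complete. Then,
\begin{enumerate}
\item $\Gamma$ has a ternary polymorphism whose restriction to each two-element set is either the majority operation or the minimum for some order of that set.
\item Every cycle consistent instance over $\Gamma$, with one constraint on every two variables, has a solution.
\end{enumerate}
\end{thm}

Indeed, Bulatov \cite{Bul1} gives a polymorphism with the behavior in item 1 on all two-element sets that are not of affine type. Kazda \cite{Kazda}, extending Hell and Rafiey \cite{HR}, proved that the affine type does not occur, and so $\Gamma$ has bounded width. Item 2 is then Kozik's theorem \cite{Kozik}.

Let $g$ be as in item 1. We write $y\prec_g x$ if $x\ne y$ and, on $\{x,y\}$, the operation $g$ returns $y$ whenever $y$ is an argument. Put $f_g(x,y)=g(x,x,y)$. Thus, $f_g(x,y)=y$ if $y\prec_g x$, and $f_g(x,y)=x$ otherwise. We call $g$ {\em good} if, whenever $y\prec_g x$ and $z\prec_g x$, it does not return $x$ on any ordering of $x,y,z$. The operation
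\[
g\big(f_g(x_1,x_2),f_g(x_2,x_3),f_g(x_3,x_1)\big)
\]
agrees with $g$ on two-element sets, and is good. Hence, for pure $J$, the set $\G(J)$ of good polymorphisms of $\Gamma_J$ is nonempty. Note that $\G(J')\subseteq\G(J)$ if $J\subseteq J'$.

For a pure set $J$ and a list $S$, we construct $\Lambda_J(S)\subseteq S$ as follows. Begin with the neutral parts of $S$. Add a part $x\in S$ whenever, {\em for every} $g\in\G(J)$, there are parts $y,z$ already in the set, possibly equal, such that $\{x,y,z\}$ is a $J$-clique and $g$ returns $x$ on some ordering of $x,y,z$. We call $y$ and $z$ {\em $g$-witnesses} for $x$. Stop when nothing can be added. The rule is monotone, so the result is well defined, and $\Lambda_J(S)\subseteq\Lambda_{J'}(S)$ if $J\subseteq J'$.

\begin{lem} \label{stars}
Let $J$ be pure, and let $S$ and $T$ be lists that clash. Then,
\begin{enumerate}
\item $M(x,x')=*$ for all $x\in\Lambda_J(S)$ and $x'\in\Lambda_J(T)$.
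\item Let $x,y\in S$, and suppose that row $y$ has only $*$ on $\Lambda_J(T)$, while row $x$ does not. If $J'\supseteq J\cup\{\{x,y\}\}$ is pure, then $y\prec_g x$ for every $g\in\G(J')$.
\end{enumerate}
\end{lem}

\begin{proof}
First observe that the row of a neutral part $z$ of $S$ has only $*$ on $T$. Indeed, if $M(z,z')=i\ne *$ for some $z'\in T$, take $(y,y')\in S\times T$ with $M(y,y')=1-i$. Then $\{z,y\}$ clashes with the present pair $\{z',y'\}$. The same holds with $S$ and $T$ exchanged.

For item 1, fix $g\in\G(J)$, and use induction on the sum of the times at which $x$ and $x'$ were added. We may assume that neither is neutral. Let $y,z$ be $g$-witnesses for $x$. As $g$ is good, some $g$-witness $y'$ for $x'$ satisfies $y'\not\prec_g x'$, so $g$ returns $x'$ on every ordering of $x',x',y'$. By induction, $(x,y')$, $(y,x')$ and $(z,x')$ belong to both $E_0$ and $E_1$. Applying $g$ to them in a suitable order shows that $(x,x')$ does too.

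For item 2, let $x'$ be the first part of $\Lambda_J(T)$ with $M(x,x')\ne *$, say $M(x,x')=i$. It is not neutral, and $g\in\G(J)$, so it has $g$-witnesses $y',z'$. Now $(y,x')$, $(x,y')$ and $(x,z')$ belong to $E_i$, but $(x,x')$ does not. Thus, $g$ returns $y$ on some ordering of $y,x,x$, which means that $y\prec_g x$.
\end{proof}

We now choose $J$. A pair {\em touches} $\Lambda_J$ if, for some list $S$, it is contained in $S$ and meets $\Lambda_J(S)$. Let $N(J)$ be the set of pairs that touch $\Lambda_J$ and clash with no pair touching $\Lambda_J$. Define
\[
J_0=\varnothing,\qquad J_{s+1}=J_s\cup N(J_s).
\]
By induction, every member of $J_{s+1}$ touches $\Lambda_{J_s}$, and $J_{s+1}$ is pure. Let $J_\infty$ be the set at which the sequence stabilizes, and put
\[
\Lambda=\Lambda_{J_\infty},\qquad K=N(J_\infty)\subseteq J_\infty .
\]
The parts in $\Lambda(S)$ are the {\em low} parts of $S$. A part $x\in S\setminus\Lambda(S)$ is {\em ordinary} if $\Lambda(S)\cup\{x\}$ is a $K$-clique, and it is a {\em wall} otherwise. A pair in $S$ that contains a neutral part always belongs to $K$.

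\begin{lem} \label{walls}
Let $S$ be a list with a neutral part. Then,
\begin{enumerate}
\item $\Lambda(S)$ is a $K$-clique.
\item If $x$ is ordinary, then some $g\in\G(K)$ never returns $x$ on a triple consisting of $x$ and two low parts of $S$.
\item If $x$ is a wall, then $z\prec_g x$ for every neutral $z\in S$ and every $g\in\G(J_\infty)$.
\item If $x$ is a wall, then there are a pure set $J'\supseteq K$ and $g\in\G(J')$ such that $\Lambda(S)\cup\{x\}$ is a $J'$-clique, and $y\prec_g x$ for all $y\in\Lambda(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a pair inside $\Lambda(S)$ clashes with a pair $p\subseteq T$ containing some $x'\in\Lambda(T)$. Then $S$ and $T$ clash, and $x'$ has an entry other than $*$ with a low part of $S$, contrary to Lemma \ref{stars}. This proves item 1. Item 2 holds because $x$ was not added to $\Lambda_{J_\infty}(S)$.

Let $x$ be a wall, and let $F$ be the set of pairs $\{x,y\}$ with $y\in\Lambda(S)$. All of them touch $\Lambda$, so one of them clashes with a pair touching $\Lambda$. Choose the least $s$ such that some $\{x,y\}\in F$ clashes with a pair $p$ touching $\Lambda_{J_s}$. Say that $p\subseteq T$ and $x'\in p\cap\Lambda_{J_s}(T)$. The lists $S$ and $T$ clash, so the row of every low part of $S$ has only $*$ on $\Lambda(T)\supseteq\Lambda_{J_s}(T)$. Therefore $M(x,x')\ne *$. Item 3 follows from Lemma \ref{stars}(2), applied to $J_s\subseteq J_\infty$.

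Item 4 follows in the same way if $J'=J_s\cup K\cup F$ is pure. The set $J_s\cup K\subseteq J_\infty$ is pure. No member of $F$ clashes with a member of $K$, because the members of $F$ touch $\Lambda$. None clashes with a member of $J_s$, by the minimality of $s$. Finally, suppose that $\{x,y\}$ and $\{x,z\}$ in $F$ clash. Then $S$ clashes with itself, so $M(y,z)=*$. Hence $\{M(x,z),M(y,x)\}=\{0,1\}$. Since $M$ is symmetric, this contradicts the tameness of $S$.
\end{proof}

We say that an operation as in item 2 or item 4 {\em rejects} $x$. In both cases it belongs to $\G(J')$ for some pure $J'\supseteq K$ in which $\Lambda(S)\cup\{x\}$ is a clique, and it returns a low part on every triple consisting of $x$ and two low parts of $S$. For walls, the last assertion holds because the operation is good.

\section{Low labellings of long patterns} \label{sec:long}

In this section we assume that every list has a neutral part. A labelling is {\em low} if it uses only low parts, and {\em wall-free} if it uses no walls. Our aim is to show that neutrality at a bounded number of well chosen positions guarantees a low labelling. Fix $g_0\in\G(J_\infty)$, and write $\prec$ and $f$ for $\prec_{g_0}$ and $f_{g_0}$.

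\begin{lem} \label{loops}
Suppose that a pattern has low labellings $\alpha$ from $c$ to $c$ and $\beta$ from $d$ to $d$, and a labelling $\varphi$ from $c$ to $d$. It has a low labelling from $c$ to $d$ in each of the following cases.
\begin{enumerate}
\item $\varphi$ is wall-free.
\item $c\not\prec d$, and $\alpha$ is neutral at the position of the last wall of $\varphi$.
\item $c\prec d$, and $\beta$ is neutral at the position of the first wall of $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
In case 1, let $g$ reject an ordinary part used by $\varphi$. Replace $\varphi$ by $g(\varphi,\alpha,\alpha)$ if $d\prec_g c$, by $g(\varphi,\beta,\beta)$ if $c\prec_g d$, and by $g(\varphi,\alpha,\beta)$ otherwise. The result is a wall-free labelling from $c$ to $d$ with fewer ordinary parts, and we repeat.

In case 2, let $j$ be the position of the last wall. From position $j$ on, the parts of $\varphi$ and $\alpha$ form $K$-cliques, so $f(\varphi,\alpha)$ labels that segment. It takes the value $\alpha_j$ at $j$, by Lemma \ref{walls}(3), and it ends in $f(d,c)=d$. Preceded by $\alpha$, it gives a wall-free labelling from $c$ to $d$, and case 1 applies. In case 3 we use $f(\varphi,\beta)$, which starts in $f(c,d)=c$, up to the first wall, and $\beta$ afterwards.
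\end{proof}

We recall Simon's theorem \cite{Simon}. For every finite semigroup there is an integer $H$ with the following property. For every morphism from nonempty words to the semigroup, every nonempty word has a {\em factorization tree} of height at most $H$. In such a tree the leaves are letters, every internal node is the concatenation of its children, and the children of a node with more than two children all have the same idempotent image.

\begin{lem} \label{paths}
There is an integer $k_0$, depending only on $m$, such that every pattern has a set $X$ of at most $k_0$ positions with the following property. If a labelling from $x$ to $y$ is neutral on $X$, then there is a low labelling from $x$ to $y$.
\end{lem}

\begin{proof}
Regard a pattern $w$ as the word formed by its steps. Let $\rho(w)$ and $\lambda(w)$ be the sets of pairs of ends of its labellings and of its low labellings, respectively. Concatenating patterns composes these relations. So we may apply Simon's theorem to the semigroup of ordered pairs of binary relations on $D$, and $H$ depends only on $m$.

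We prove the following by induction on $h$. If $w$ has a factorization tree of height at most $h$, and $Y$ is a set of at most $q$ positions, then there is a set $X$ such that:
\begin{itemize}
\item $X$ contains $Y$ and both ends, and its size is bounded in terms of $h$, $q$ and $m$;
\item every labelling that is neutral on $X$ agrees, on $Y$ and at both ends, with some low labelling.
\end{itemize}
For a single step, take both ends. If the root has at most $2m$ children, take the union of the sets provided for them by induction.

Otherwise, the children, which we call {\em blocks}, have a common idempotent image $(\rho,\lambda)$. Apply the induction hypothesis to at most $q$ blocks that cover $Y$. The other blocks form at most $q+1$ runs, so it suffices to treat one run, with $Y=\varnothing$. As before, we may assume that it has more than $2m$ blocks.

A {\em stretch} is a nonempty sequence of consecutive blocks, and it is {\em outer} if it lies within the first $m$ or the last $m$ blocks of the run. Every stretch has image $(\rho,\lambda)$. For every outer stretch and every $(c,d)\in\rho$, fix one labelling of the stretch from $c$ to $d$, and mark the positions of its first and last walls, if it has any. The number of marked positions is bounded in terms of $m$. Apply the induction hypothesis to each of the first $m$ and last $m$ blocks, with its marked positions in the role of $Y$. Let $X$ be the union of the resulting sets.

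Let $\varphi$ be a labelling of the run that is neutral on $X$. By induction, we may change it so that it is low on these $2m$ blocks and still neutral at the marked positions, without changing its ends. The first $m$ blocks have $m+1$ boundaries. So on some outer stretch $A$ among them, $\varphi$ goes from a part $c$ to itself. Likewise, on some outer stretch $B$ among the last $m$ blocks, it goes from a part $d$ to itself. Thus, $(c,c),(d,d)\in\lambda$ and $(c,d)\in\rho$.

If $c\not\prec d$, apply Lemma \ref{loops} on $A$ to the fixed labelling from $c$ to $d$, taking the restriction of $\varphi$ as $\alpha$. If $c\prec d$, apply it on $B$, taking the restriction of $\varphi$ as $\beta$. In either case $(c,d)\in\lambda$. We can therefore replace $\varphi$, from the start of $A$ to the end of $B$, by a low labelling with the same ends. The whole run is now labelled with low parts.
\end{proof}

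\begin{lem} \label{survive}
Let $k=4m2^mk_0$. If there is no obstruction with at most $k$ vertices, then the lists $\Lambda(L(v))$ survive.
\end{lem}

\begin{proof}
Suppose not, and take a smallest tree pattern with no low labelling. It has at least two nodes. For each leaf $\ell$, take a low labelling of the tree without $\ell$, and extend it to $\ell$ by the arc consistency of $L$. The part $x_\ell$ used at $\ell$ is not low.

If three leaves had the same list and the same part $x_\ell$, then an operation rejecting that part would combine their three labellings into a low one. So there are at most $2m2^m$ leaves, and the tree decomposes into fewer than $4m2^m$ paths that meet only at their ends.

Let $X$ be the image in $G$ of the union of the sets given by Lemma \ref{paths} for these paths. Since $X$ is not an obstruction, the tree has a labelling that is neutral at every node mapped to $X$. On each path, replace it by a low labelling with the same ends. We obtain a low labelling of the tree, a contradiction.
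\end{proof}

\section{Main Results} \label{sec:main}

It remains to pass from arc consistency to cycle consistency. For a good operation $g$, regard each set of parts as a digraph with an arc from $x$ to $y$ whenever $y\prec_g x$. A {\em terminal component} is a strong component that no arc leaves.

We need the Absorption Theorem of Barto and Kozik \cite{BK1}, in the following special case. A nonempty set $B\subseteq C$ {\em absorbs} $C$ if some operation composed from $g$ takes a value in $B$ whenever all its arguments are in $C$ and at most one is outside $B$. Let $R\subseteq C\times C'$ be preserved by $g$, and suppose that $R$, as a bipartite graph with sides $C$ and $C'$, is connected. Then $R=C\times C'$, or one of $C$ and $C'$ is absorbed by a proper subset. The theorem applies because $g$ is idempotent and satisfies $g(x,x,y)=g(x,y,x)=g(y,x,x)$.

If $y\prec_g x$, then on $\{x,y\}$ every operation composed from $g$ is the minimum of some of its arguments. So no arc leaves an absorbing set, and a strongly connected set is not absorbed by any proper subset. The next lemma is a variant of the rectangularity properties in \cite{Barto,Bul2}.

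\begin{lem} \label{terminal}
Let $J$ be pure and $g\in\G(J)$. Give the positions of a pattern $J$-cliques $Q_0,\dots,Q_r$ as lists, so that every part of every $Q_j$ is used by some labelling. For every labelling $\chi$, there are terminal components $C_j$ of $Q_j$, with $C_j$ reachable from $\chi_j$, such that:
\begin{enumerate}
\item Every part of every $C_j$ is used by a labelling inside $C_0\times\dots\times C_r$.
\item If some labelling starts in $C_0$ and is not inside $C_0\times\dots\times C_r$, then inside this product there is a labelling from $x$ to $y$, for all $x\in C_0$ and $y\in C_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $y\in Q_j$ and $y\prec_g\chi_j$. Take a labelling $\psi$ with $\psi_j=y$, and replace $\chi$ by $f_g(\chi,\psi)$. This moves $\chi_j$ to $y$, while every other value stays or follows an arc. Treating the positions one after another, we move every value into a terminal component $C_j$. Further moves of the same kind prove item 1.

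Let $R_j$ be the compatibility relation between $C_{j-1}$ and $C_j$. By item 1 it has no isolated vertices. Thus, item 2 holds if some $R_j$ is the whole product. Suppose that none is, and that a labelling passes from $x\in C_{j-1}$ to $x'\notin C_j$.

By the Absorption Theorem, $R_j$ is disconnected. Its connected components divide $C_{j-1}$ into at least two classes. This equivalence is preserved by $g$, since it is the transitive closure of the reflexive relation of having a common neighbor. Let $B$ be the class of $x$. As $C_{j-1}$ is strongly connected, there is an arc from some $y\in C_{j-1}\setminus B$ to some $z\in B$. From $f_g(y,z)=z$ we get $f_g(y,x)\in B$, that is, $f_g(y,x)=x$. Let $y'\in C_j$ be compatible with $y$. Since $C_j$ is terminal, $f_g(y',x')=y'$. Applying $f_g$ to $(y,y')$ and $(x,x')$ gives $(x,y')\in R_j$. Hence $y\in B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
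Let $k$ be as in Lemma \ref{survive}, and suppose that there is no obstruction with at most $k$ vertices. In particular, every list has a neutral part. By Lemma \ref{survive}, enforcing arc consistency on the lists $\Lambda(L(v))$ leaves nonempty lists $P_0(v)$.

\begin{claim} \label{repel}
If $x\in L(v)\setminus P_0(v)$, then there is $g\in\G(K)$ such that $g(x,y,z)\ne x$ for all $y,z\in P_0(v)$.
\end{claim}

\begin{proof}
If $x$ is not low, take an operation that rejects it. For low parts we use induction on the time of deletion. When $x$ was deleted, no part remaining at some vertex $w$ was compatible with it. By the arc consistency of $L$, some $x'\in L(w)$ is compatible with $x$. It is not low or was deleted earlier, so we have already chosen an operation $g$ for it. Given $y,z\in P_0(v)$, take $y',z'\in P_0(w)$ compatible with them. We may apply $g$ to $(x,x')$, $(y,y')$ and $(z,z')$; if $x'$ is a wall, this is justified by Lemma \ref{walls}(4). Since $g(x',y',z')\in P_0(w)$, we get $g(x,y,z)\ne x$.
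\end{proof}

We shrink the lists further. Suppose that, for some $g_i\in\G(K)$, some $P_i(v)$ has a part outside its terminal components. For every vertex $v$, let $P_{i+1}(v)$ be the union of the terminal components of $P_i(v)$ with respect to $g_i$. These lists are arc consistent, by Lemma \ref{terminal}(1) applied to single steps. The process ends with an arc consistent system $P$ such that, for {\em every} $g\in\G(K)$, every part of $P(v)$ lies in a terminal component of $P(v)$.

The lists $P(v)$ are $K$-cliques. By Theorem \ref{known}(2), it suffices to prove that $P$ is cycle consistent. Take a closed pattern $(v_0,\dots,v_r)$ and $x\in P(v_0)$. Since $L$ is cycle consistent, there is a labelling $\varphi$ from $x$ to $x$ with parts from $L$. We move it into $P$ in three steps.

\begin{claim} \label{nowalls}
We may choose $\varphi$ wall-free.
\end{claim}

\begin{proof}
Let $j$ and $j'$ be the positions of the first and last walls, and let $\psi$ be any labelling of the pattern with parts from $P$. Take $J'$ and $g$ for the wall $\varphi_j$ from Lemma \ref{walls}(4). Give each position $i\le j$ the $J'$-clique $Q_i=P(v_i)\cup\{\varphi_i\}$, and apply Lemma \ref{terminal} to $\chi=f_g(\varphi,\psi)$ on this segment.

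We have $Q_0=P(v_0)$, and $\chi_0$ is reachable from $x$, so $x\in C_0$. Moreover, $\chi_j=\psi_j$, and no arc of $Q_j$ enters $\varphi_j$. So $\psi_j\in C_j$ and $\varphi_j\notin C_j$. By item 2 of the lemma, the segment has a labelling from $x$ to $\psi_j$ inside $C_0\times\dots\times C_j$, and this labelling is wall-free. The same argument on the reversed pattern gives a wall-free labelling of the last segment from $\psi_{j'}$ to $x$. We join the two along $\psi$.
\end{proof}

\begin{claim} \label{inP0}
We may choose $\varphi$ with parts from $P_0$.
\end{claim}

\begin{proof}
Choose $\varphi$ wall-free and with as few values outside $P$ as possible. Suppose that $\varphi_j\notin P_0(v_j)$, and take $g$ for it from Claim \ref{repel}. Let $\psi$ and $\psi'$ be labellings with parts from $P$ such that $\psi_0=\psi'_r=x$. Apply Lemma \ref{terminal} to the $K$-cliques $Q_i=P(v_i)\cup\{\varphi_i\}$ and to $\chi=g(\varphi,\psi,\psi')$.

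At each end, two of the three arguments equal $x$. Thus, $\chi_0$ and $\chi_r$ are reachable from $x$, and $x$ belongs to $C_0$ and to $C_r$. By the choice of $g$, we have $\chi_j\in P(v_j)$. Also, $g(\varphi_j,y,y)\ne\varphi_j$ for all $y\in P(v_j)$, so no arc of $Q_j$ enters $\varphi_j$. Hence $\varphi_j\notin C_j$. Item 2 of the lemma now gives a wall-free labelling from $x$ to $x$ with fewer values outside $P$, a contradiction.
\end{proof}

Finally, suppose that $\varphi$ has parts from $P_i$ and that $P_{i+1}$ is defined. Apply Lemma \ref{terminal} to the lists $P_i$, the operation $g_i$, and $\chi=\varphi$. Since $x\in P_{i+1}(v_0)$, it belongs to $C_0$ and to $C_r$. Either $\varphi$ is inside $C_0\times\dots\times C_r$, or item 2 gives a labelling from $x$ to $x$ that is. In both cases we have such a labelling with parts from $P_{i+1}$. By induction we obtain one with parts from $P$, as required.
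\end{proof}

We can now deduce the theorem announced in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the list $M$-partition problem is not $NP$-complete. It belongs to $NP$, and it contains the problem for each principal submatrix as a special case, so none of those is $NP$-complete either. By Lemma \ref{tame}, it suffices to solve polynomially many tame instances for these submatrices. By Theorem \ref{structure} and Proposition \ref{time}, each of them is solved in time $n^{O(\log n/\log\log n)}$.
\end{proof}

\section{Concluding remarks} \label{sec:concl}

A natural way to refute the polynomial dichotomy would be to find a list partition problem equivalent to the satisfiability of circuits of size $N$ with $\log^2N$ inputs. Under the Exponential Time Hypothesis, Theorem \ref{main} rules this out. That circuit problem is solvable in quasi-polynomial time, so under this hypothesis it is not $NP$-complete. Our algorithm would then apply, and by padding it would decide $3$-CNF formulas with $s$ variables in time $2^{O(s/\log s)}$.

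The obstructions of Theorem \ref{structure} have constant size, so the remaining loss lies in the branching. Step 4 may create several instances that are all almost as large as the original one, and we control this only through the many calls of step 2. A polynomial algorithm along these lines would have to avoid branching on obstructions that can be resolved independently of each other.

\begin{problem}
Is every list $M$-partition problem polynomial time solvable or $NP$-complete? As a first step, can the exponent in Theorem \ref{main} be lowered to $O(\log^{1-\varepsilon}n)$ for some $\varepsilon>0$?
\end{problem}

The symmetry of $M$ was essential at the end of the proof of Lemma \ref{walls}. For digraphs, a pair $\{x,y\}$ can clash with itself through the entries $M(x,y)$ and $M(y,x)$, and then no pure set contains it.

\begin{problem}
Does Theorem \ref{structure} have an analogue for list matrix partitions of digraphs?
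\end{problem}

\end{document}
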